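\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\rD}{\mathrm D}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\pv}{\operatorname{p.v.}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Eulerian alignment with non-integrable kernels]{Eulerian alignment dynamics with\\ an arbitrary non-integrable kernel}
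\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the periodic Euler alignment system with a singular interaction kernel $\phi$. In one dimension the power kernels $|x|^{-(1+\alpha)}$ are known to produce global smooth solutions which flock, and An and Ryzhik conjectured that regularity requires only the non-integrability of $\phi$. We prove this conjecture. For any even $\phi\ge0$ with $\int\min\{1,|z|^2\}\phi<\infty$, all smooth non-vacuous data have global smooth solutions if and only if $\int\phi=\infty$. In that case each solution converges to a flocking state exponentially fast with all its derivatives, however short the range of $\phi$. We prove the same for unidirectional flows in every dimension, when $\phi$ is comparable near the origin to a radially decreasing function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of main results}

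This paper is concerned with the Euler alignment system on the torus $\T=\R/\Z$,
\begin{equation}\label{e:EA}
\left\{\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
u_t+uu_x&=\cT(\rho,u).
\end{aligned}\right.
\end{equation}
All functions are extended periodically, and $\delta_zw(x):=w(x+z)-w(x)$. The force is a commutator,
\begin{equation}\label{e:T}
\cT(\rho,w):=\pv\!\int\rho(x+z)\,\delta_zw\,\phi(z)\dd z=w\La\rho-\La(\rho w),\qquad
\La w:=-\pv\!\int\delta_zw\,\phi(z)\dd z.
\end{equation}
Our standing assumption on the kernel only ensures that these integrals make sense for smooth periodic functions:
\begin{equation}\label{e:Levy}
\phi\ge0\ \text{ is measurable and even},\qquad \int\min\{1,|z|^2\}\,\phi(z)\dd z<\infty .
\end{equation}
System \eqref{e:EA} is the hydrodynamic version of the Cucker--Smale model \cite{CS}, in which each agent relaxes its velocity towards those of the others, with weights given by $\phi$. One expects the crowd to settle into a \emph{flocking state}, that is, a rigid profile moving with the mean velocity:
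\[
\bar\rho(x,t)=\rho_\infty(x-t\bar u),\qquad \bar u:=\frac{\int\rho_0u_0}{\int\rho_0}.
\]

For integrable kernels, global regularity depends on a threshold condition on the data \cite{CCTT,Tan}. The threshold disappears for $\phi=|z|^{-(1+\alpha)}$, $0<\alpha<2$. For these kernels Shvydkoy and Tadmor \cite{ST1,ST2,ST3} proved that all non-vacuous data in $H^{2+\alpha}\times H^3$ have global solutions which flock exponentially fast; see \cite[Theorem 1.1]{ST3}. Global regularity for $\alpha<1$ was first obtained by Do, Kiselev, Ryzhik and Tan \cite{DKRT}. It was extended to kernels with a power-like singularity in \cite{KT,MTX}. An and Ryzhik \cite{AR} conjectured that it holds for every non-integrable $\phi\ge0$, and proved it for a class of mildly singular kernels under additional monotonicity and regularity assumptions. As for the long time behavior, the argument of \cite{ST2,ST3} needs the periodized kernel to be bounded below. Flocking for short-range kernels is described as largely open in \cite{LS}.

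Our main result settles both questions, with no assumption beyond \eqref{e:Levy}. The kernel need not be monotone, continuous or of a definite order, and it may vanish outside an arbitrarily small neighborhood of the origin.

\begin{theorem}[Regularity and flocking for all non-integrable kernels]\label{t:1}
Let $\phi$ satisfy \eqref{e:Levy}. System \eqref{e:EA} has a global smooth solution for all $\rho_0,u_0\in C^\infty(\T)$ with $\rho_0>0$ if and only if $\int\phi=\infty$.

In that case the solution is unique, $0<\rho_-\le\rho\le\rho_+$ for all time, and there is a smooth profile $\rho_\infty>0$ such that
\begin{equation}\label{e:flock}
|u(t)-\bar u|_{H^m}+|\rho(t)-\bar\rho(t)|_{H^m}\le C_{m,\delta}\,e^{-\delta t}
\qquad\text{for all } m\ge0,\ 0<\delta<\delta_\infty .
\end{equation}
Here $\delta_\infty>0$ is the spectral gap of the limiting flock,
\[
\delta_\infty:=\inf\Big\{\frac12\iint\rho_\infty(x)\rho_\infty(x+z)|\delta_zw|^2\phi(z)\dd z\dd x\ :\ \int\rho_\infty w=0,\ \int\rho_\infty w^2=1\Big\}.
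\]
\end{theorem}

The number $\delta_\infty$ is the decay rate of the velocity equation linearized at the flock. The hypothesis $\rho_0>0$ cannot be dropped, even for power kernels \cite{Tan2,AC}. We take smooth data because the natural Sobolev scale depends on the kernel; see Remark \ref{r:H2} for data of finite regularity.

On $\T^d=\R^d/\Z^d$ the alignment system preserves velocity fields of the form $(u,0,\dots,0)$. These \emph{unidirectional} flows solve
\begin{equation}\label{e:uni}
\rho_t+\p_1(\rho u)=0,\qquad u_t+u\p_1u=\cT(\rho,u),
\end{equation}
where the integrals in \eqref{e:T} and \eqref{e:Levy} are now over $\R^d$. For $\phi=|z|^{-(d+\alpha)}$, global regularity and flocking are due to Lear and Shvydkoy \cite{LeS} for $\alpha>1$, to Li, Miao, Tan and Xue \cite{LMTX} for $\alpha=1$, and to Tan and Xue \cite{TX} for $\alpha<1$. We assume only that, for some non-increasing function $\psi$ and constants $\kappa,R_0>0$,
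\begin{equation}\label{e:mon}
\psi(|z|)\le\phi(z)\le\kappa\,\psi(|z|)\qquad\text{for }0<|z|<R_0 .
\end{equation}
This holds for every radially non-increasing kernel.

\begin{theorem}[Unidirectional flocks]\label{t:2}
Let $d\ge2$ and let $\phi$ satisfy \eqref{e:Levy} and \eqref{e:mon}. Then all the assertions of Theorem \ref{t:1} hold for \eqref{e:uni} on $\T^d$, with $\bar\rho=\rho_\infty(x_1-t\bar u,x_2,\dots,x_d)$.
\end{theorem}

We do not know whether \eqref{e:mon} can be removed for $d\ge2$. Flows that are not unidirectional are beyond our method.

The proofs have two stages. We first show that the density is uniformly continuous, and then that continuity implies smoothness. For a general kernel there is no parabolic regularity theory to quote in the first stage. In one dimension we replace $\log\rho$ by an increasing function $\Sigma$ which dominates its variation. Both $e^{\Sigma}$ and $e^{-\Sigma}$ turn out to be subsolutions, and the dissipation of $\Sigma$ controls the drift pointwise. In higher dimensions we decompose the kernel into indicators of balls and prove an inequality for each ball separately.

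Several ingredients come from earlier work. The transported quantity $q$ below, its iterated derivatives and the argument for the upper bound on $\rho$ are from \cite{CCTT,DKRT,ST1,ST2,LS}. The reduction to a scalar equation is a periodic form of the first order formulation in \cite{HKPZ,LT}, and our $\nabla N$ is a relative of the potential gradient of \cite{TX}. Barriers with an amplitude driven by long jumps follow Silvestre \cite{S}, and measuring scales by the mass of the kernel is in the spirit of \cite{KM}. The use of negative powers goes back to Moser \cite{M}, and weights depending on the solution are a classical device \cite{LSU}.

\section{Preliminary a priori bounds}

In this section $d\ge1$. We write $|\cdot|_p$ for the $L^p$ norm and $D_t=\p_t+u\p_1$. Mass and momentum are conserved, so after a Galilean change of frame we may assume $\bar u=0$. Constants $c,C$ depend on $\phi$ and on the data, but never on time.

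\smallskip
$\bullet$ (\emph{The dissipation}). Put
\[
\rD w:=\int|\delta_zw|^2\phi\dd z,\qquad \cE(v,w):=\int v\La w=\frac12\iint\delta_zv\,\delta_zw\,\phi\dd z\dd x,\qquad \cE(w):=\cE(w,w).
\]
A subscript, as in $\La_r,\rD_r,\cT_r$, restricts the integration to $|z|<r$. The symbol of $\La$ is $\Psi(\xi)=\int(1-\cos\xi\cdot z)\phi\dd z$, and $\Psi\le C|\xi|^2$ on $2\pi\Z^d$. Together with $2w\La w=\La(w^2)+\rD w$, this gives
\begin{equation}\label{e:basic}
|\La w|_2^2\le C\cE(\nabla w),\qquad \int a\,w\La w\ge(\min a)\,\cE(w)+\frac12\int w^2\La a .
\end{equation}
If $\int\phi=\infty$, the truncations $\phi_*=\min\{\phi,n\}1_{|z|<n}$ have arbitrarily large mass. Then $\Psi>0$ for $\xi\neq0$, and $\Psi\to\infty$ by the Riemann--Lebesgue lemma. Hence, for every $K$,
\begin{equation}\label{e:gap}
\cE(w)\ge c\,\Big|w-\int w\Big|_2^2,\qquad \cE(w)\ge K|w|_2^2-C_K|w|_{H^{-1}}^2 .
\end{equation}

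\smallskip
$\bullet$ (\emph{Reduction to a scalar equation}). Let $e_0=\p_1u_0-\La\rho_0$. For $x=(x_1,x')$ and $n\in\R$ define $a=a(x,n)$ and $F$ by
\[
\int_{x_1}^a\rho_0(s,x')\dd s=n,\qquad F(x,n)=u_0(x)+\int_{x_1}^ae_0(s,x')\dd s .
\]
Then $F\in C^\infty(\T^d\times\R)$, $F_n=(e_0/\rho_0)(a,x')$ and $F_{x_1}=\rho_0F_n+\La\rho_0$. System \eqref{e:uni} is equivalent to
\begin{equation}\label{e:N}
N_t+\rho u=0,\qquad \rho=\rho_0+\p_1N,\qquad u=\La N+F(x,N),\qquad N(\cdot,0)=0 .
\end{equation}
Indeed, \eqref{e:N} implies the mass equation and, with $q:=F_n(x,N)$,
\begin{equation}\label{e:q}
\p_1u=\La\rho+q\rho,\qquad u_t=-\La(\rho u)-q\rho u .
\end{equation}
These two identities combine into the velocity equation. Conversely, given a solution of \eqref{e:uni}, put $N=-\int_0^t\rho u$. Then $\rho=\rho_0+\p_1N$ and $D_tN=-\rho_0u$, and substitution gives $D_t(u-\La N-F(x,N))=0$.

The map $Y:=(a(x,N),x')$ satisfies $D_tY=0$, so it is the inverse of the particle flow. Thus $q=(e_0/\rho_0)\circ Y$ is transported, and $|q|\le q_*:=|e_0/\rho_0|_\infty$. By \eqref{e:q}, the function $f:=1/\rho$ solves
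\begin{equation}\label{e:f}
D_tf=\cT(\rho,f)+q,\qquad \cT(\rho,f)=\pv\!\int\big(1-f(x)\rho(x+z)\big)\phi\dd z .
\end{equation}
We also record that if $D_tw=\cT(\rho,w)+g$, then
\begin{equation}\label{e:entropy}
\ddt\int\rho\,\Phi(w)=\int\rho\,\Phi'(w)g-\frac12\iint\rho(x)\rho(x+z)\,\delta_zw\,\delta_z\Phi'(w)\,\phi\dd z\dd x .
\end{equation}

\smallskip
$\bullet$ (\emph{Local existence}). The local theory needs only \eqref{e:Levy}.

\begin{lemma}\label{l:local}
Smooth data with $\rho_0>0$ have a unique smooth solution on a maximal interval $[0,T^*)$. If $\rho$ stays away from zero and all Sobolev norms of $(\rho,u)$ stay bounded, then $T^*=\infty$. Moreover, a linear equation $D_tG+\rho\La G+bG=g$, with smooth $b$, $g$ and initial datum, has a smooth solution on any compact subinterval of $[0,T^*)$.
\end{lemma}

\begin{proof}
Suppose $|N|_{C^3}$ is so small that $\rho\ge\frac12\min\rho_0$. Let $w=\nabla^mN$, $m\ge3$, and test the differentiated equation \eqref{e:N} with $w$. By \eqref{e:basic}, the terms $\rho\La w+u\p_1w$ contribute at least $c\cE(w)-C|w|_2^2$. The terms $\nabla\rho\,\La\nabla^{m-1}N$ have $L^2$ norm at most $C\cE(w)^{1/2}$.

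Next, $|\La g|_p\le C|g|_{W^{2,p}}$. So the products $\nabla^i\p_1N\,\La\nabla^{m-i}N$, $2\le i\le m-1$, are bounded in $L^2$ by $C|N|_{C^3}|N|_{H^m}$, by the Gagliardo--Nirenberg inequalities. The remaining terms involve $\rho_0$ or $F$ and are bounded by $C(1+|N|_{H^m})$, by the standard product and composition estimates. Altogether,
\[
\ddt|N|_{H^m}^2\le C_m(1+|N|_{H^m}^2).
\]
The Fourier--Galerkin approximations obey the same inequality. Since $N(\cdot,0)=0$, the smallness in $C^3$ persists for a time independent of the approximation, and compactness gives a smooth solution. The same estimate solves the linear equation.

The difference $W=N-\tilde N$ of two solutions satisfies $W_t+\tilde u\p_1W+\rho(\La W+bW)=0$ with $b$ bounded, so $W=0$ by the maximum principle. Finally, if $T^*<\infty$ and the stated bounds hold, the solution extends smoothly to $t=T^*$ and can be restarted.
\end{proof}

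\smallskip
$\bullet$ (\emph{Necessity of the singularity}). The following is the known threshold mechanism \cite{CCTT,Tan}. Let $\phi\in L^1$, $\rho_0=1$ and $u_0=-A\sin2\pi x_1$ with $2\pi A>|\phi|_1$. Along the trajectory from the origin, \eqref{e:f} gives $D_tf\le|\phi|_1-2\pi A<0$. Since $f>0$, this forces $T^*<\infty$, which proves the ``only if'' part of both theorems. \emph{From now on $\int\phi=\infty$, and all bounds are uniform on $[0,T^*)$.}

\smallskip
$\bullet$ (\emph{Pointwise bounds on the density}). Fix a truncation $\phi_*$ with $|\phi_*|_1\ge q_*+2$.

\begin{lemma}\label{l:rho}
There are constants $\rho_\pm$ such that $0<\rho_-\le\rho\le\rho_+$.
\end{lemma}

\begin{proof}
At an extremum of $f$ the integrand in \eqref{e:f} has a sign, so $\phi$ may be replaced by $\phi_*$. Since $\phi_**\rho\le C\int\rho_0$, we obtain for a.e.\ $t$
\begin{equation}\label{e:fmax}
\ddt\min f\ge1-C\min f,\qquad \ddt\max f\le C-\min(\phi_**\rho)\,\max f .
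\end{equation}
The first inequality gives $\rho_+$.

To use the second one, let $K\ge1$ and $\sigma=\max\{\rho,1/K\}$. Apply \eqref{e:entropy} to $f$, with $\Phi(0)=0$ and $\Phi'(f)=\min\{f,K\}=1/\sigma$. We have $0\le\rho\Phi(f)\le K$, $0\le\rho\Phi'(f)\le1$, and
\[
\rho(x)\rho(x+z)\,\delta_zf\,\delta_z\Phi'(f)=|\delta_z\rho|\,|\delta_z(1/\sigma)|\ge|\delta_z\log\sigma|^2 .
\]
Hence $\int_t^{t+K}\cE(\log\sigma)\le K(1+q_*)$. So $\cE(\log\sigma)\le2(1+q_*)$ on at least half of each time interval of length $K$.

At such times $|\log\sigma-\int\log\sigma|_2\le C$ by \eqref{e:gap}. Since $\rho\le\rho_+$, the density exceeds half its mean on a set of measure at least $c$. Therefore $\int\log\sigma\ge-C$, and $\phi_**\log\sigma\ge-C$ everywhere. Jensen's inequality gives $\phi_**\sigma\ge2c_1$, with $c_1>0$ independent of $K$. Fixing $K\ge|\phi_*|_1/c_1$, we get $\phi_**\rho\ge c_1$ at these times. Now \eqref{e:fmax} yields
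\[
\max f(t+K)\le e^{-c_1K/2}\max f(t)+CK .
\]
Since $\max f$ grows at most linearly in between, it is bounded.
\end{proof}

\smallskip
$\bullet$ (\emph{Exponential alignment}). The density bounds give a uniform spectral gap.

\begin{lemma}\label{l:decay}
If $D_tw=\cT(\rho,w)+g$ and $\int\rho w=0$ for all $t$, then
\[
|w(t)|_\infty\le Ce^{-ct}|w(0)|_\infty+C\sup|g|.
\]
In particular $|u(t)|_\infty\le Ce^{-ct}$, and $N$ and $\La N$ are bounded.
\end{lemma}

\begin{proof}
Let $y^2=\int\rho w^2=\min_{b\in\R}\int\rho(w-b)^2$. By \eqref{e:entropy} and \eqref{e:gap}, $\dot y\le-cy+C|g|_\infty$. Replacing $\phi$ by $\phi_*$ at a maximum of $|w|$, we find
\[
\ddt|w|_\infty\le-\rho_-|\phi_*|_1|w|_\infty+Cy+|g|_\infty .
\]
This gives the estimate. Apply it to $w=u$ and use \eqref{e:N}.
\end{proof}

\smallskip
$\bullet$ (\emph{Two types of kernels}). We measure the strength of $\phi$ at scale $r$ by
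\[
h(r):=\int\min\{1,|z|^2/r^2\}\,\phi\dd z,\qquad l(r):=\int_{|z|>r}\phi\dd z\le h(r).
\]
The function $h$ is non-increasing, $r^2h(r)$ is non-decreasing, and $h(0+)=\infty$. The main case will be
\begin{equation}\label{e:tail}
\limsup_{r\to0}\ l(r)/h(r)>0 .
\end{equation}
All other kernels are of order close to two, and for them continuity is an elliptic estimate. Let $\Delta_j$ and $S_j$ be the Littlewood--Paley blocks and low frequency cut-offs of \cite[Chapter 2]{BCD}.

\begin{lemma}\label{l:elliptic}
Suppose $d=1$ or \eqref{e:mon} holds. If \eqref{e:tail} fails, then $N$ is bounded in $C^{3/2}$.
\end{lemma}

\begin{proof}
We have $rh'=-2(h-l)$ a.e., and $l/h\to0$. Thus $h(r)\ge cr^{-3/2}$ for small $r$. Let $r=2^{-j-2}$ with $j$ large. On the annulus $\frac18\le r|\xi|\le1$, the symbol $\Psi_r$ of $\La_r$ satisfies
\[
\Psi_r(\xi)\ge c\int_{|z|<r}(\xi\cdot z)^2\phi\dd z\ge c\,h(r),\qquad |\nabla^n\Psi_r(\xi)|\le C_nr^nh(r).
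\]
So $h(r)/\Psi_r$, smoothly cut off to this annulus, is the Fourier transform of a kernel with bounded $L^1$ norm. Since $\La N$ is bounded,
\[
h(r)|\Delta_jN|_\infty\le C|\La_r\Delta_jN|_\infty\le C+Cl(r)|\Delta_jN|_\infty .
\]
Absorbing the last term gives $|\Delta_jN|_\infty\le C2^{-3j/2}$.
\end{proof}

\section{Proof of the main result}

In Sections \ref{s:cont} and \ref{s:smooth} we take $d=1$. Since $q$ is transported, so is $q_k:=(\rho^{-1}\p_x)^kq$ for every $k$. In particular $|q_x|\le C$. The logarithmic slope $\theta:=\rho_x/\rho$ solves
\begin{equation}\label{e:theta}
\theta_t+(u\theta)_x+\La(\rho\theta)=-q\rho\theta-q_x\rho .
\end{equation}

\subsection{Main theorem --- step 1: continuity of the density}\label{s:cont}

\begin{lemma}\label{l:BV}
We have $|\theta(t)|_1\le C$.
\end{lemma}

\begin{proof}
Test \eqref{e:theta} with $\operatorname{sgn}\theta=\operatorname{sgn}\rho_x$. Since $\delta_z(\operatorname{sgn}\rho_x)\,\delta_z\rho_x\ge0$, we may replace $\phi$ by $\phi_*$ in the dissipation, and get
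\[
\ddt|\theta|_1\le-|\phi_*|_1|\rho_x|_1+|\phi_**\rho_x|_1+q_*|\rho_x|_1+C .
\]
Write $\phi_*$ as a test function plus a function of $L^1$ norm at most one. This shows that $|\phi_**\rho_x|_1\le|\rho_x|_1+C$. Hence $\ddt|\theta|_1\le-\rho_-|\theta|_1+C$.
\end{proof}

\begin{lemma}\label{l:cont}
The functions $\rho(\cdot,t)$, $0\le t<T^*$, have a common modulus of continuity.
\end{lemma}

\begin{proof}
By Lemma \ref{l:elliptic} we may assume \eqref{e:tail}. Let $T_1=\min\{1,T^*/2\}$. The solution is smooth on $[0,T_1]$, so it suffices to consider points $(x_0,t_0)$ with $x_0\in[0,1]$ and $t_0\ge T_1$. No constant below depends on this point. Let $X(t)$ be the particle trajectory with $X(t_0)=x_0$, and for $R\le T_1$ let
\begin{equation}\label{e:cyl}
Q_R:=\{(x,t):\ |x-X(t)|\le R,\ \ t_0-R\le t\le t_0\}.
\end{equation}
These sets lie in a fixed bounded range of $x$, because $u$ is bounded.

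\smallskip
\emph{A monotone majorant.} Let $C_0=\sup|q_x\rho|$. On $[t_0-T_1,t_0]$ solve
\[
\Theta_t+(u\Theta)_x+\La(\rho\Theta)=-q\rho\Theta+C_0,\qquad \Theta=\sqrt{1+\theta^2}\ \text{ at }t=t_0-T_1 .
\]
For $G=\rho\Theta$ this is a linear equation of the type in Lemma \ref{l:local}. The maximum principle applied to $\rho(\Theta\pm\theta)$ gives $\Theta\ge|\theta|$. Integrating the equation and using Lemma \ref{l:BV}, we get $|\Theta|_1\le C$.

Define $\Sigma$ on the line by $\Sigma_x=\Theta$ and $\int_0^1\Sigma\dd x=0$. It is non-decreasing in $x$ and bounded for bounded $x$, and
\begin{equation}\label{e:dom}
|\log\rho(y)-\log\rho(x)|\le|\Sigma(y)-\Sigma(x)| .
\end{equation}
So it suffices to find a modulus of continuity for $\Sigma(\cdot,t_0)$ at $x_0$. Put
\[
\cJ_R(x):=\pv\!\int_{|z|<R}\Big(\int_x^{x+z}\rho\Theta\dd y\Big)\phi(z)\dd z .
\]
Then $\p_x\cJ_R=-\La_R(\rho\Theta)$, and $\cJ_R$ has mean zero because $\phi$ is even. Hence $\p_x(D_t\Sigma-\cJ_R)$ is periodic and bounded in $L^1(\T)$ by a constant $C_R$. The mean of $D_t\Sigma-\cJ_R$ over $[0,1]$ is $\int u\Theta$, which is bounded. Therefore
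\begin{equation}\label{e:Sigma}
|D_t\Sigma-\cJ_R|\le C_R\qquad\text{on }Q_{T_1}.
\end{equation}

\smallskip
\emph{Two subsolutions.} Let $s=\delta_z\Sigma(x)$. Insert the bounds on $\rho(y)/\rho(x)$ from \eqref{e:dom} and integrate against $\Theta\dd y=\mathrm d\Sigma$. For either sign of $z$, this gives
\begin{equation}\label{e:key}
\rho(x)(1-e^{-s})\le\int_x^{x+z}\rho\Theta\dd y\le\rho(x)(e^s-1).
\end{equation}
Fix $R\le T_1$. Let $\Sigma_{\max}$, $\Sigma_{\min}$ be the extreme values of $\Sigma$ on $Q_R$, and $\Omega=\Sigma_{\max}-\Sigma_{\min}\le C$. Let $V$ be either of the functions
\[
V_+=e^{2(\Sigma-\Sigma_{\max})},\qquad V_-=e^{2(\Sigma_{\min}-\Sigma)} .
\]
Then $V$ is monotone in $x$, and $c\le V\le1$ on $Q_R$. We combine \eqref{e:Sigma} and \eqref{e:key} with the identity $2(e^{\pm s}-1)=(e^{\pm2s}-1)-(e^{\pm s}-1)^2$. For $|x-X(t)|\le r\le R/2$ the result is
\[
D_tV\le-\rho\La_{R/2}V-c\,\rD_r\Sigma+C_R .
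\]
By \eqref{e:tail} there are arbitrarily small $r$ with $l(r)\ge c_0h(r)$. Take such an $r$ and write $h=h(r)$. Let $\gamma(t)=1-V(X(t),t)$. For $r<|z|<R/2$ we have $V(x+z)\le1$, and by monotonicity $V(x+z)\le1-\gamma(t)$ for one of the two signs of $z$. Since $\phi$ is even, we conclude that
\begin{equation}\label{e:V}
D_tV\le-\rho\La_rV-c\,\rD_r\Sigma+\rho_+h\,(1-V)-c_1h\,\gamma(t)+C_R\qquad\text{for }|x-X(t)|\le r .
\end{equation}

\smallskip
\emph{A transported cut-off.} Let $M(x,t)=\int_{X(t)}^x\rho\dd y$, so that $D_tM=0$. Let $\chi=\chi_0(M/(\rho_-r))$, where $0\le\chi_0\le1$ is smooth, supported in $(-1,1)$ and equal to one on $[-\frac12,\frac12]$. Then $D_t\chi=0$, $\chi=0$ for $|x-X|\ge r$, and $\chi=1$ for $|x-X|\le cr$. By \eqref{e:dom} and the monotonicity of $\Sigma$,
\[
|\delta_zM+\delta_{-z}M|\le|z|\osc_{|y-x|\le|z|}\rho\le\rho_+|z|\,\big(|\delta_z\Sigma|+|\delta_{-z}\Sigma|\big).
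\]
Taylor's formula for $\chi_0$ and Young's inequality give
\begin{equation}\label{e:chi}
|\La_r\chi|\le C(h+\rD_r\Sigma).
\end{equation}

\smallskip
\emph{Decay of the oscillation.} Let $\tau=\vartheta/h$, where $\vartheta>0$ is a small constant independent of $R$. We take $r$ so small that $2\tau\le R$. Set
\[
b(t)=c_1h\int_{t_0-2\tau}^t\gamma .
\]
The functions $\gamma_\pm$ corresponding to $V_\pm$ satisfy $0\le\gamma_\pm\le2\Omega$ and $\gamma_++\gamma_-\ge c\Omega$. So $b\le\bar b:=4c_1\vartheta\Omega$ up to time $t_0$, and for one of the two choices of $V$ we have $b\ge c_2\vartheta\Omega$ on $[t_0-\tau,t_0]$. We make this choice and claim that, on $Q_R\cap\{t\ge t_0-2\tau\}$,
\begin{equation}\label{e:barrier}
V+b\chi\le1+\beta(t),\qquad \beta(t):=(C_1\bar bh+C_R+1)(t-t_0+2\tau),
\end{equation}
for a suitable $C_1$ independent of $R$ and $\vartheta$.

Otherwise $V+b\chi-1-\beta$ has a positive maximum on this set. At the maximum point we have $t>t_0-2\tau$, $\chi>0$, $1-V\le\bar b$ and $\La_r(V+b\chi)\ge0$. Thus \eqref{e:V} and \eqref{e:chi} give
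\[
0\le D_tV+\dot b\chi-\dot\beta\le(C\bar b-c)\,\rD_r\Sigma+C\bar bh+C_R-\dot\beta .
\]
The right side is negative if $C_1\ge C$ and $\vartheta$ is small. This proves \eqref{e:barrier}.

Where $\chi=1$ and $t\ge t_0-\tau$, it follows that
\[
1-V\ge c_2\vartheta\Omega-8c_1C_1\vartheta^2\Omega-2\tau(C_R+1).
\]
Fix $\vartheta$ so that the second term is at most half of the first. Recall that $1-V_+\le2(\Sigma_{\max}-\Sigma)$ and $1-V_-\le2(\Sigma-\Sigma_{\min})$, and that $\tau\to0$ as $r\to0$. We have shown that there is $c_*>0$ with the following property: for every $R$ and $\e>0$ there is $R'>0$, independent of $(x_0,t_0)$, such that
\begin{equation}\label{e:osc}
\osc_{Q_{R'}}\Sigma\le(1-c_*)\osc_{Q_R}\Sigma+\e .
\end{equation}
Iterating \eqref{e:osc} with $\e\to0$ gives the required modulus.
\end{proof}

\subsection{Main theorem --- step 2: existence of global smooth solutions}\label{s:smooth}

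We now prove that for every $m\ge1$
\begin{equation}\label{e:Hm}
|\p_x^m\rho(t)|_2^2+\int_t^{t+1}\cE(\p_x^m\rho)\le C_m ,
\end{equation}
where the time integral is cut off at $T^*$. Continuity is needed only for $m=1$.

\begin{lemma}\label{l:H1}
Estimate \eqref{e:Hm} holds for $m=1$.
\end{lemma}

\begin{proof}
Let $K$ be large. By Lemma \ref{l:cont} there is a mollification $\tilde\rho$ of $\rho$, at a fixed scale, such that $\sigma:=\rho-\tilde\rho$ satisfies $|\sigma|\le1/K$. Since $\rho$ and $u$ are bounded, so are $D_t\tilde\rho$, $\La\tilde\rho$ and $\rD\tilde\rho$. Hence $|D_t\sigma+\rho\La\sigma|\le C_K$.

Use the weight $W=1+K\sigma^2$, for which $1\le W\le2$ and $|\delta_zW|\le2|\delta_z\sigma|$. When we differentiate $\int W\theta^2/\rho$ using \eqref{e:theta}, the terms with $u_x$ cancel, and
\[
\ddt\int\frac{W\theta^2}\rho\le-2K\cE(\sigma\theta^2,\sigma)-2\cE\Big(\frac{W\theta}\rho,\rho\theta\Big)+C_K(1+|\theta|_2^2).
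\]
Let $\langle g\rangle=\frac12(g(x)+g(x+z))$, so that $\delta_z(gg')=\langle g\rangle\delta_zg'+\langle g'\rangle\delta_zg$. Note that $\langle W/\rho\rangle\langle\rho\rangle\ge1$. Young's inequality gives, with $C$ independent of $K$,
\begin{align*}
K\,\delta_z(\sigma\theta^2)\,\delta_z\sigma&\ge\frac K2\langle\theta^2\rangle|\delta_z\sigma|^2-\frac2K|\delta_z\theta|^2,\\
\delta_z(W\theta/\rho)\,\delta_z(\rho\theta)&\ge\frac12|\delta_z\theta|^2-C\langle\theta^2\rangle\big(|\delta_z\sigma|^2+|\delta_z\tilde\rho|^2\big).
\end{align*}
Fix $K$ so large that the sum of the right sides is at least
\[
\tfrac14|\delta_z\theta|^2+\langle\theta^2\rangle|\delta_z\sigma|^2-C\langle\theta^2\rangle|\delta_z\tilde\rho|^2\ \ge\ c|\delta_z\rho_x|^2-C'\langle\theta^2\rangle|\delta_z\tilde\rho|^2 .
\]
We arrive at
\[
\ddt\int\frac{W\theta^2}\rho+c\,\cE(\rho_x)\le C(1+|\rho_x|_2^2).
\]
The functional on the left is comparable to $|\rho_x|_2^2$, and $|\rho_x|_{H^{-1}}\le C$. The lemma now follows from the second inequality in \eqref{e:gap}.
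\end{proof}

\begin{lemma}\label{l:Hm}
Estimate \eqref{e:Hm} holds for all $m$.
\end{lemma}

\begin{proof}
Let $m\ge2$ and assume \eqref{e:Hm} for $m-1$. Put $w=\p_x^m\rho$, $e=q\rho$ and $\gamma(t)=1+\cE(\p_x^{m-1}\rho)$. The $q_k$ are bounded in $L^2$, and $\p_xq_k=\rho q_{k+1}$. Since multiplication by $\rho\in H^{m-1}$ is bounded on $H^j$ for $0\le j\le m-1$, induction on $j$ gives $|q|_{H^m}\le C$. Thus $|e|_{H^m}\le C(1+|w|_2)$.

By the mass equation and $u_x=\La\rho+e$,
\[
\frac12\ddt|w|_2^2=\frac12\int w^2(\La\rho+e)-\sum_{i=0}^m\binom{m+1}i\int w\,\p_x^i\rho\;\p_x^{m-i}(\La\rho+e).
\]
As $\rho$ and $e$ are bounded, the terms with $e$ are at most $C(1+|w|_2^2)$ by the standard product estimate. By \eqref{e:basic}, the term with $\La\rho$ and $i=0$ is at most $-\rho_-\cE(w)-\frac12\int w^2\La\rho$.

Since $\delta_z\rho$ has mean zero, $|\delta_z\rho|_\infty\le|\delta_z\rho_x|_2$. Hence $|\rD\rho|_\infty\le2\cE(\rho_x)\le2\gamma$, and
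\[
\Big|\int w^2\La\rho\Big|=|\cE(w^2,\rho)|\le C\gamma^{1/2}|w|_2\,\cE(w)^{1/2}.
\]
This also covers $i=m$. For $2\le i\le m-1$ we use $|\p_x^i\rho|_\infty\le|w|_2$ and, by \eqref{e:basic}, $|\La\p_x^{m-i}\rho|_2\le C\gamma^{1/2}$. These terms are at most $C\gamma^{1/2}|w|_2^2$. For $i=1$ and $m\ge3$ the slope $\rho_x$ is bounded, and the term is at most $C|w|_2\cE(w)^{1/2}$. For $i=1$ and $m=2$ we integrate by parts:
\[
\Big|\int w\rho_x\La\rho_x\Big|=\frac12|\cE(\rho_x^2,w)|\le|\rho_x|_\infty\,\cE(\rho_x)^{1/2}\cE(w)^{1/2}\le\gamma^{1/2}|w|_2\,\cE(w)^{1/2}.
\]
Collecting terms,
\begin{equation}\label{e:high}
\ddt|w|_2^2+\rho_-\cE(w)\le C\gamma(t)\,(1+|w|_2^2).
\end{equation}
The integrals of $\gamma$ over unit intervals are bounded. By \eqref{e:gap}, $\cE(w)\ge K|w|_2^2-C_K$ with $K$ as large as we please. So Gr\"onwall's lemma bounds $|w|_2$ uniformly in time, and integrating \eqref{e:high} gives the rest of \eqref{e:Hm}.
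\end{proof}

By \eqref{e:q}, $u$ is also bounded in every $H^m$. Thus $T^*=\infty$ by Lemma \ref{l:local}.

\subsection{Main theorem --- step 3: exponential decay towards a flocking state}\label{s:flock}

This step applies in any dimension, once all Sobolev norms of $(\rho,u)$ are known to be bounded uniformly in time. By Lemma \ref{l:decay} and interpolation, $u$ decays exponentially in every $H^m$, and then so does $\rho_t=-\p_1(\rho u)$. Hence $\rho$ converges exponentially fast to a smooth $\rho_\infty\ge\rho_-$. Also $\delta_\infty>0$ by \eqref{e:gap}.

To obtain the rate, let $y=\int\rho u^2=\min_{b\in\R}\int\rho(u-b)^2$. Since $|\rho/\rho_\infty-1|\le Ce^{-ct}$, identity \eqref{e:entropy} gives
\[
\dot y\le-2\delta_\infty(1-Ce^{-ct})\,y .
\]
So $|u|_2\le Ce^{-\delta_\infty t}$. Interpolating with a sufficiently high Sobolev norm and integrating $\rho_t$ once more, we obtain \eqref{e:flock}. Theorem \ref{t:1} is proved.

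\begin{remark}\label{r:H2}
For $m\le2$ the constants in \eqref{e:Hm} depend only on $\phi$, $\min\rho_0$ and $|\rho_0|_{H^2}+|e_0|_{H^2}$. The only point to check is the initial layer $[0,T_1]$ in Lemma \ref{l:cont}. For $m=2$ we have $|q|_{H^2}\le C(1+|w|_2)$ and $\gamma\le C(1+|w|_2^2)$ without using Lemma \ref{l:H1}. So \eqref{e:high} bounds $|\rho|_{H^2}$ for a time depending only on the above quantities, and this time can serve as $T_1$.

By mollification and compactness, any data with $\rho_0>0$ and $\rho_0,e_0\in H^2$ therefore have a global solution, with $\rho$ bounded in $H^2$, which flocks exponentially fast in $L^\infty$. For power kernels this class contains $H^{2+\alpha}\times H^3$. We do not claim, for general kernels and such data, the decay in the top norm proved in \cite{ST3}.
\end{remark}

\section{Unidirectional flocks}

We now assume \eqref{e:mon} and prove Theorem \ref{t:2}. By Lemma \ref{l:local} and Section \ref{s:flock}, it suffices to bound $N$ in every $H^m$, uniformly in time. The argument of Lemma \ref{l:BV} is one-dimensional, so continuity has to be proved differently.

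\subsection{Continuity of the density}

Differentiating \eqref{e:N} and using \eqref{e:f}, we find that $w_j:=\p_jN/\rho$ solves
\begin{equation}\label{e:w}
D_tw_j=\cT(\rho,w_j)+g_j,\qquad g_j=-F_{x_j}(x,N)-u\,\p_j\rho_0/\rho .
\end{equation}
Here $g_j$ is bounded and $\int\rho w_j=0$. So $\nabla N$ is bounded, by Lemma \ref{l:decay}. It follows that $\nabla Y$ is bounded. Since $\p_1Y_1=\rho/\rho_0(Y)\ge c$, the maps $Y(\cdot,t)$ are uniformly bi-Lipschitz on $\R^d$.

A transported cut-off is thus only Lipschitz, and $\cT_r$ applied to it has no uniform pointwise bound. The next lemma replaces \eqref{e:chi}.

\begin{lemma}\label{l:max}
For every $B$ there is $C_B$ with the following property. Let $r<R_0$ and let $X(t)$ be a continuous curve. Let $Z,\eta$ be functions on $\R^d\times[t_1,t_2]$, smooth in $x$ and piecewise $C^1$ in $t$, with $|\nabla\eta|\le B/r$. Suppose that $Z\ge1$ for $t=t_1$ and for $|x-X(t)|\ge r$, and that
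\[
D_tZ\ge\cT_r(\rho,Z+\eta)+C_Bh(r)\qquad\text{on }\{Z<1\}.
\]
Then $Z>0$.
\end{lemma}

\begin{proof}
Let $p=2d$. Put $\Phi(\lambda)=\lambda^{-p}-1+p(\lambda-1)$ for $0<\lambda\le1$, and $\Phi(\lambda)=0$ for $\lambda\ge1$. As long as $Z>0$, set
\[
I(t)=r^{-d}\int\rho\,\Phi(Z)\dd x,\qquad G=-\Phi'(Z)=p(Z^{-p-1}-1)_+\ge\Phi(Z).
\]
We show that $\dot I\le0$ whenever $1\le I\le2$. As $I(t_1)=0$, this gives $I\le1$. Then $Z$ cannot reach zero: at the first such time $\Phi(Z)$ would be integrable by Fatou's lemma, which is impossible near a zero of a Lipschitz function.

Since $\delta_zG\,\delta_zZ\le0$, symmetrization and \eqref{e:mon} give
\[
r^d\dot I\le\int\!\!\int_{|z|<r}|\delta_zG|\Big(C\frac{|z|}r-c|\delta_zZ|\Big)\psi(|z|)\dd z\dd x-C_B\,\rho_-h(r)\int G .
\]
The function $\psi1_{(0,r)}$ is a positive superposition of indicators of intervals $(0,s)$ with $s\le r$, and $\int_{|z|<r}|z|^2\psi\le r^2h(r)$. Write $\cA[\,\cdot\,]$ for the average over $|z|<s$ followed by integration in $x$. After rescaling to $r=1$, it suffices to prove, for a fixed constant $A$ and all $0<s\le1$, that
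\begin{equation}\label{e:layer}
\cA\big[|\delta_zG|(As-|\delta_zZ|)\big]\le Cs^2\int G .
\end{equation}
From $1\le I\le2$, and since $\{Z<1\}$ lies in a unit ball, we know that
\begin{equation}\label{e:levels}
\int G\ge c,\qquad |\{Z<\lambda\}|\le C\lambda^{2d}\quad(0<\lambda\le1).
\end{equation}

Let $\cD=\cA[|\delta_zG||\delta_zZ|]$. Where $|\delta_zZ|>2As$, the integrand in \eqref{e:layer} is at most $-\frac12|\delta_zG||\delta_zZ|$. For the other pairs of points, $|\delta_zG|\le CZ^{-p-1}\min\{1,s/Z\}1_{Z<1}$, evaluated at the point where $Z$ is smaller. So the left side of \eqref{e:layer} is at most
\begin{equation}\label{e:bad}
C\int_{Z<1}Z^{-p}\min\Big\{\frac sZ,\frac{s^2}{Z^2}\Big\}\dd x-\frac12\cD .
\end{equation}
We split this integral into three regions, using a small $\e\le\frac14$.

(i) The region $Z\ge\e$ contributes at most $C_\e s^2\le C'_\e s^2\int G$.

(ii) Consider the region $s/\e\le Z<\e$. If $g$ vanishes outside a set $E$, then $|\hat g|^2\le|E||g|_2^2$. So half of $|g|_2^2$ lies at frequencies $|\xi|\ge c|E|^{-1/d}$, and by Plancherel
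\[
\cA[|\delta_zg|^2]\ge c\min\{1,s^2|E|^{-2/d}\}\,|g|_2^2 .
\]
Apply this to $g_\lambda=\min\{\lambda,(2\lambda-Z)_+\}$ for dyadic $\lambda\le\frac12$. We have $|\delta_zG||\delta_zZ|\ge c\sum_\lambda\lambda^{-p-2}|\delta_zg_\lambda|^2$, so \eqref{e:levels} yields
\[
\cD\ge c\sum_\lambda\lambda^{-p}\min\{1,s^2\lambda^{-4}\}\,|\{Z<\lambda\}|\ge c\int_{Z<1/2}Z^{-p}\min\{1,s^2Z^{-4}\}\dd x .
\]
In the present region $s^2Z^{-2}\le\e^2\min\{1,s^2Z^{-4}\}$. Its contribution is therefore at most $C\e^2\cD$. We fix $\e$ so that this is at most $\frac14\cD$.

(iii) The region $U=\{Z<\min\{\e,s/\e\}\}$ contributes at most $Cs\int_UZ^{-p-1}$. If $s\ge s_0$, this is at most $Cs_0^{-1}s^2\int G$. Let $s<s_0$, with $s_0$ small. By \eqref{e:levels} there is $c_3>0$ such that $\{Z<c_3\sqrt s\}$ has at most half the measure of a ball of radius $s$. Thus, for $x\in U$ and at least half of the points $|z|<s$, we have $Z(x+z)\ge c_3\sqrt s\ge2Z(x)$. This gives $\cD\ge c\sqrt s\int_UZ^{-p-1}$. The contribution of $U$ is then at most $C\sqrt{s_0}\,\cD\le\frac14\cD$.

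Inserting these bounds in \eqref{e:bad} proves \eqref{e:layer}.
\end{proof}

\begin{lemma}\label{l:cont2}
The functions $\nabla N(\cdot,t)$, $0\le t<T^*$, have a common modulus of continuity.
\end{lemma}

\begin{proof}
By Lemma \ref{l:elliptic} we may assume \eqref{e:tail}. Since $\rho=\rho_0/(1-w_1)$ and $\p_jN=\rho w_j$, it suffices to treat $w=w_j$. As in Lemma \ref{l:cont}, we take $t_0\ge T_1$ and use the cylinders \eqref{e:cyl}, now with $2R\le R_0$. We prove \eqref{e:osc} for $w$ in place of $\Sigma$.

We may assume $\Omega:=\osc_{Q_R}w>\e$. Let $V=(w-\min_{Q_R}w)/\Omega$, so that $0\le V\le1$ on $Q_R$. Since $h(r)\le16h(4r)$, there are arbitrarily small $r$ with $l(4r)\ge c_0h(r)$. Take such an $r$ and write $h=h(r)$. If $|x-X|\le r$ and $2r<|y-X|<R$, then $|y-x|>r$ and $\phi(y-x)\ge\psi(2|y-X|)$. So \eqref{e:w} gives
\begin{equation}\label{e:V2}
D_tV\ge\cT_r(\rho,V)-\rho_+hV+\gamma_V(t)-C_{R,\e}\qquad\text{for }|x-X(t)|\le r,
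\end{equation}
where
\[
\gamma_V(t)=\rho_-\int_{2r<|y-X(t)|<R}\psi(2|y-X(t)|)\,V(y,t)\dd y .
\]
The same holds for $1-V$. For small $r$ we have $\gamma_V+\gamma_{1-V}\ge c(l(4r)-l(2R))\ge2c_1h$. Let $\tau=\vartheta/h$ and $\bar b=c_1\vartheta$. Replacing $V$ by $1-V$ if necessary, we may assume that
\[
b(t):=\min\Big\{\bar b,\int_{t_0-2\tau}^t\gamma_V\Big\}
\]
equals $\bar b$ on $[t_0-\tau,t_0]$.

Let $\chi$ be a bump function of $(Y(x,t)-Y(x_0,t_0))/r$, with $0\le\chi\le1$. As $Y$ is bi-Lipschitz, we can arrange that $\chi=0$ for $|x-X|\ge r$, $\chi=1$ for $|x-X|\le cr$, and $|\nabla\chi|\le C/r$. Also $D_t\chi=0$. Let $\zeta\ge0$ be a smooth cut-off supported in $|x-X|<R$ and equal to one for $|x-X|\le2r$. On $[t_0-2\tau,t_0]$ put
\[
\eta=\frac{4b\chi}{\bar b},\qquad Z=1+\frac{4\zeta V}{\bar b}-\eta+\frac{t-t_0+2\tau}{2\tau}.
\]
Then $|\nabla\eta|\le B/r$, with $B$ independent of $R$, $\e$ and $\vartheta$. On $\{Z<1\}$ we have $\chi>0$ and $V\le\bar b$. There \eqref{e:V2} gives
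\[
D_tZ\ge\cT_r(\rho,Z+\eta)+\Big(\frac1{2\vartheta}-4\rho_+\Big)h-\frac{4C_{R,\e}}{\bar b}.
\]
Choose $\vartheta$ by $1/(2\vartheta)=C_B+4\rho_++1$. Then choose $r$ so small that $h\ge4C_{R,\e}/\bar b$ and $2\tau\le R$. Lemma \ref{l:max} gives $Z>0$. Hence $V\ge\bar b/2$ for $|x-X|\le cr$ and $t_0-\tau\le t\le t_0$. This is \eqref{e:osc} with $c_*=\bar b/2$.
\end{proof}

\subsection{Bounds on higher derivatives}

Let $h_j=h(2^{-j})$, so that $h_j\le h_{j+1}\le4h_j$ and $h_j\to\infty$. If $g$ has spectrum in $|\xi|\le C2^j$, then Bernstein's inequality applied to $\delta_zg+\delta_{-z}g$ gives $|\La g|_p\le Ch_j|g|_p$. For every ball centered at the origin,
\[
\int_{|z|<s}(1-\cos\xi\cdot z)\dd z\ge c\int_{|z|<s}\min\{1,|\xi|^2|z|^2\}\dd z .
\]
By superposition and \eqref{e:mon}, it follows that $\cE(\Delta_jg)\ge ch_j|\Delta_jg|_2^2$ for large $j$.

\begin{lemma}\label{l:Hm2}
For every $m\ge2$ we have $|N(t)|_{H^m}\le C_m$.
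\end{lemma}

\begin{proof}
Denote by $\e_j$ any sequence which decreases to zero and does not depend on time. By Lemma \ref{l:cont2}, each of $\rho$ and $\nabla N$ is the sum of a mollification, with bounded derivatives, and a function which is as small as we please. Also $F(x,N)$ is uniformly Lipschitz. Hence
\begin{equation}\label{e:small}
|S_j\rho-\rho|_\infty+2^{-j}|\nabla S_j\rho|_\infty+h_j^{-1}|\La S_j\rho|_\infty+h_j^{-1}|\nabla S_ju|_\infty\le\e_j .
\end{equation}
Apply Bony's decomposition and the commutator bound $|[\Delta_j,a]g|_2\le C2^{-j}|\nabla a|_\infty|g|_2$; see \cite[Chapter 2]{BCD}. With \eqref{e:small} they give
\begin{gather*}
\Delta_j(\rho u)=S_{j-1}\rho\,\Delta_ju+S_{j-1}u\,\Delta_j\rho+\mathcal R_j,\\
|\mathcal R_j|_2\le\e_j\sum_{k\ge j-4}|\Delta_ku|_2+\e_jh_j2^{-j}\sum_{|k-j|\le4}|\Delta_k\rho|_2 .
\end{gather*}
Here the high-high interactions are estimated with $\rho$ in $L^\infty$ and $u$ in $L^2$.

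Let $n_j=|\Delta_jN|_2$ and $b_j=|\Delta_jF(x,N)|_2+4^j|\Delta_j\rho_0|_2$. Test $\Delta_jN_t=-\Delta_j(\rho u)$ with $\Delta_jN$, and substitute for $\rho$ and $u$ from \eqref{e:N}. By \eqref{e:basic} and \eqref{e:small}, the term $S_{j-1}\rho\,\La\Delta_jN$ produces the dissipation $ch_jn_j^2$ for large $j$. After integration by parts, the term $S_{j-1}u\,\p_1\Delta_jN$ contributes at most $\e_jh_jn_j^2$. Thus
\[
\frac12\ddt n_j^2+ch_jn_j^2\le\e_jn_j\sum_{k\ge j-4}h_kn_k+Cn_j\sum_{k\ge j-4}b_k .
\]
Multiply by $4^{jm}$ and sum over $j\ge J$. Put $\mathcal N=\sum_{j\ge J}4^{jm}n_j^2$, and note that the $n_j$ with $j<J$ are bounded.

Since $h_k/h_j\le4^{k-j}$ for $k\ge j$, and $m>1$, Young's inequality for sequences bounds the first sum by $C\e_J\sum_{j\ge J}4^{jm}h_jn_j^2+C_J$. For large $J$ this is absorbed by the dissipation, up to the constant. Since $N$ is bounded, $|F(x,N)|_{H^m}\le C(1+|N|_{H^m})$. So the second sum is at most $C\mathcal N+C_J$, with $C$ independent of $J$. We obtain
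\[
\dot{\mathcal N}+(ch_J-C)\,\mathcal N\le C_J .
\]
It remains to choose $J$ with $ch_J>C$.
\end{proof}

By \eqref{e:N}, $\rho$ and $u$ are now bounded in every $H^m$. Lemma \ref{l:local} gives $T^*=\infty$, and Section \ref{s:flock} completes the proof of Theorem \ref{t:2}.

\end{document}
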